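# A short proof of the generalised transference principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen, Böttcher, Lada and Mergoni Cecchelli proved that, under the codegree conditions of the container method, every colouring of a sparse random set has a dense model once a few points are deleted. We give a short proof of their theorem at full strength, including colours, exponentially many structure functions and subcounts, the functional form, and the exponential failure probability. The main step is to compare the random set with an independent copy of itself. This reduces the theorem to one estimate for random signs, which follows from a second moment calculation. The proof also implies Nenadov's recent version of the theorem, removes a polylogarithmic lower bound on the density, and gives the optimal dependence of the constant on the error.

## 1. Introduction

### 1.1 The theorem

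Let $S$ be a $k$-uniform ordered hypergraph on $[n]$, that is, a set of $e(S)$ ordered $k$-tuples, each with distinct entries. Let $\Delta_j(S)$ be the largest number of edges having prescribed entries in $j$ prescribed positions. Let $\Sigma$ be a finite set of *structure functions* $\sigma:[n]\to[0,1]$, and let $\Omega$ be a finite set of *subcounts* $\omega:S\to[0,1]$.

Fix $p\in(0,1]$. The random set $[n]_p$ contains each point independently with probability $p$. For $Z\subseteq[n]$ put $\mu_Z=p^{-1}1_Z$. For real functions on $[n]$ put
$$
\langle f,g\rangle=\frac1n\sum_x f(x)g(x),\qquad
\Lambda_\omega(f_1,\dots,f_k)=\frac1{e(S)}\sum_{s\in S}\omega(s)\prod_{j=1}^k f_j(s_j).
$$
Parts of partitions may be empty. A partition $D_1,\dots,D_r$ of $[n]$ is an *$\varepsilon$-good dense model* of disjoint sets $Y_1,\dots,Y_r$ if, for all $\sigma\in\Sigma$, $\omega\in\Omega$ and $a,a_1,\dots,a_k\in[r]$,
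$$
|\langle \mu_{Y_a}-1_{D_a},\sigma\rangle|\le\varepsilon, \tag{DM1}
$$
$$
\big|\Lambda_\omega(\mu_{Y_{a_1}},\dots,\mu_{Y_{a_k}})-\Lambda_\omega(1_{D_{a_1}},\dots,1_{D_{a_k}})\big|\le\varepsilon. \tag{DM2}
$$

**Theorem A** (Allen, Böttcher, Lada and Mergoni Cecchelli [1, Theorem 2.7]). *Given $k,r\ge2$, $c\ge1$ and $\varepsilon>0$, there is $C$ such that the following holds for large $n$. Suppose that $p\ge(\log^C n)/n$, that $|\Sigma|,|\Omega|\le\exp(pn/C)$, and that*
$$
\Delta_j(S)\le c\,(p/C)^{j-1}e(S)/n\qquad\text{for all } j\in[k].
$$
*Then with probability at least $1-\exp(-pn/C)$, the set $X=[n]_p$ has a subset $\tilde X$ with $|\tilde X|\ge(1-\varepsilon)pn$ such that every partition of $\tilde X$ into $r$ parts has an $\varepsilon$-good dense model. Moreover, $[n],\emptyset,\dots,\emptyset$ is such a model of $\tilde X,\emptyset,\dots,\emptyset$.*

In [1] this is deduced from a stronger functional statement, the "main technical theorem" [1, Theorem 3.4]. We prove that statement too.

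### 1.2 Previous proofs

Dense models originate with Green and Tao [6]. Conlon and Gowers [2] developed them for random sets, with a restriction to strictly balanced configurations. Schacht [13] transferred extremal results without that restriction, but without asymptotically exact counts.

The proof of Theorem A occupies Sections 5–11 of [1]. After a duality step, it uses Stone–Weierstrass approximation, product polytopes, random splittings with partial exposure, and truncation of large values. It also needs high moment bounds, which come from counting "books" of edges and the Kim–Vu inequality.

The simplest previous proof that I know of is due to Nenadov [11, Theorem 1.1]. It gives a version of the theorem for a single subset and the unweighted edge count, without colour patterns, subcounts or the functional form. His hypothesis is the second moment condition (H) below, which is weaker than the codegree bounds and similar to the condition in [13]. His proof avoids duality. It combines a deletion lemma, a reduction to multipartite hypergraphs, an energy increment, a part-by-part construction of fingerprints, and a union bound over fingerprints using Janson's inequality.

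### 1.3 What is proved here

We use the test functions of [1]. For $i\in[k]$, the *convolution*
$$
*_{i,\omega}(f_1,\dots,f_k)(x)=\frac n{e(S)}\sum_{s\in S:\,s_i=x}\omega(s)\prod_{j\ne i}f_j(s_j)
$$
does not depend on $f_i$, and its inner product with $f_i$ is $\Lambda_\omega(f_1,\dots,f_k)$.

Call $f$ *$Z$-bounded* if $0\le f\le1$ or $0\le f\le\mu_Z$. The *$Z$-tests* are the members of $\Sigma\cup\{1\}$ and the convolutions of $Z$-bounded functions with $\omega\in\Omega\cup\{1\}$. Let $\Phi_Z$ be the convex hull of the $Z$-tests and their negatives. This set is compact and defines a seminorm
$$
\|h\|_Z=\max_{\phi\in\Phi_Z}\langle h,\phi\rangle .
$$
Clearly
$$
Z\subseteq Z'\quad\Longrightarrow\quad\Phi_Z\subseteq\Phi_{Z'}. \tag{1}
$$
Changing one argument at a time shows that, for $Z$-bounded $f_j,g_j$ and $\omega\in\Omega\cup\{1\}$,
$$
|\Lambda_\omega(f_1,\dots,f_k)-\Lambda_\omega(g_1,\dots,g_k)|\le\sum_{j=1}^k\|f_j-g_j\|_Z. \tag{2}
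$$
In the expressions $s\cap t$ and $s\cup t$ below, edges are regarded as sets.

**Theorem 1.** *Let $k,r\ge2$, $K\ge1$, $0<\varepsilon\le1$ and $C\ge C_0:=K(48k^23^kr/\varepsilon)^2$. Put $q=p/C$. Suppose that $qn\ge1$, that $|\Sigma|,|\Omega|\le\exp(qn)$, and that*
$$
\sum_{s,t\in S:\ s\cap t\ne\emptyset}q^{\,1-|s\cap t|}\le K\,\frac{e(S)^2}{n}. \tag{H}
$$
*Then with probability at least $1-\exp(-qn)$, the set $X=[n]_p$ has a subset $\tilde X$ with the following property. For all $f_1,\dots,f_r\ge0$ with sum $\mu_{\tilde X}$, there is a partition $D_1,\dots,D_r$ of $[n]$ such that*
$$
\sum_{a=1}^r\|f_a-1_{D_a}\|_{\tilde X}\le\varepsilon .
$$

**Theorem 1 implies Theorem A and its functional form.** Assume the hypotheses of Theorem A, with $\varepsilon\le1$. Then $qn\ge1$ for large $n$.

To check (H), fix $s\in S$. For each $t$ meeting $s$, replace the entries of $t$ outside $s$ by blanks. At most $(k+1)^k$ words arise. A word with $j$ non-blank entries arises from at most $\Delta_j(S)\le cq^{j-1}e(S)/n$ edges $t$, each contributing $q^{1-j}$. So (H) holds with $K=c(k+1)^k$.

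Apply Theorem 1 with $\varepsilon/k$ in place of $\varepsilon$. The triangle inequality gives $\|\mu_{\tilde X}-1\|_{\tilde X}\le\varepsilon/k$, and testing against $1$ gives $|\tilde X|\ge(1-\varepsilon)pn$. We now have all the conclusions of [1, Theorem 3.4], whose norm $\|\cdot\|_{\Phi(\tilde\mu,\mathbf 1)}$ is our $\|\cdot\|_{\tilde X}$. Taking $f_a=\mu_{Y_a}$ and using (2) gives Theorem A. ∎

The main contribution is the proof of Theorem 1, given in full in Section 3. The statement also improves on Theorem A. It needs only (H) and $pn\ge C$, and it gives $C=O_k(cr^2\varepsilon^{-2})$, in which the power of $\varepsilon$ is optimal. In Section 4 we deduce Nenadov's theorem and the deletion-free theorems of [1].

### 1.4 The idea and its sources

Duality reduces the problem to bounding $\langle\mu_X-1,\max_a\phi_a\rangle$ over all $\phi_a\in\Phi_X$. There are two obstacles: the tests depend on $X$, and the pointwise maximum is not linear.

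To remove the first, replace $1$ by $\mu_{X'}$, where $X'$ is an independent copy of $X$, and enlarge $\Phi_X$ to $\Phi_{X\cup X'}$. Given $X\cup X'$, the tests are fixed, while $\mu_X-\mu_{X'}$ still has independent random signs. The second obstacle then disappears as well, because against random signs a maximum of $m$ functions costs only a factor $m$. No products of tests occur, so a second moment is all we need. Unlike [11], we never encode or count the possible models.

The individual devices are known.

- Duality was used for dense models by Gowers [5] and by Reingold, Trevisan, Tulsiani and Vadhan [12].
- Random rounding and averaging over sparser random pieces are used in [1, 2].
- The use of Harris's inequality is due to Spöhel, Steger and Warnke [14], and also appears in [1].
- Symmetrisation [4] and contraction [8, Theorem 4.12] come from the theory of empirical processes. Talagrand [15] combined them in a related sampling problem. Symmetrisation for sample-dependent classes is known in learning theory; see [3].

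What is new is to use symmetrisation and contraction here, in place of polynomial approximation and all the estimates that it requires.

## 2. Four standard facts

Throughout, $\xi$ is a uniformly random function $[n]\to\{-1,1\}$, independent of everything else. Products and maxima of functions are pointwise.

**Minimax theorem.** If $F(u,v)$ is affine in each variable, and $u,v$ range over nonempty compact convex subsets of Euclidean spaces, then $\min_u\max_vF=\max_v\min_uF$.

**Harris's inequality** [7]. If $\mathcal B,\mathcal D$ are families closed under taking subsets and $X=[n]_p$, then $\mathbb P(X\in\mathcal B)\,\mathbb P(X\in\mathcal D)\le\mathbb P(X\in\mathcal B\cap\mathcal D)$.

**Maximal inequality.** If $A\subseteq\mathbb R^n$ is finite and nonempty, and $\sum_xv(x)^2\le L^2$ for all $v\in A$, then
$$
\mathbb E\max_{v\in A}\Big|\sum_x\xi(x)v(x)\Big|\le L\sqrt{2\log(2|A|)}. \tag{3}
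$$
Indeed, if $M$ is the left side, Jensen's inequality and $\cosh u\le\exp(u^2/2)$ give $\exp(\lambda M)\le2|A|\exp(\lambda^2L^2/2)$. Now optimise over $\lambda>0$.

**Lower tail bound.** If $U$ is a sum of independent variables $U_x\ge0$ with $\sum_x\mathbb EU_x^2\le v$, then for $\delta>0$,
$$
\mathbb P(U\le\mathbb EU-\delta)\le\exp(-\delta^2/(2v)). \tag{4}
$$
Indeed, $\exp(-u)\le1-u+u^2/2$ for $u\ge0$, so $\mathbb E\exp(-\lambda U)\le\exp(-\lambda\mathbb EU+\lambda^2v/2)$. Apply Markov's inequality with $\lambda=\delta/v$.

## 3. Proof of Theorem 1

Assume the hypotheses of Theorem 1, and put $\eta=2k3^k\sqrt{K/C}$. We take $S$ to be nonempty. (If $S$ is empty, omit all convolutions and take $b=1$ in Section 3.4.) We work with $r+1$ colours $0,1,\dots,r$. The extra colour is removed at the end.

### 3.1 Random signs have small norm

For $Z\subseteq[n]$, put
$$
w_Z=\max(1,\mu_Z),\qquad \gamma(Z)=\sup_{|h|\le w_Z}\mathbb E_\xi\|\xi h\|_Z .
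$$

**Lemma 2.** *If $Z=[n]_{p'}$ with $p'\le2p$, then $\mathbb E\gamma(Z)\le\eta$.*

*Proof.* First fix $Z$ and write $w=w_Z$. Let $R$ contain each point $x$ independently with probability $qw(x)\le1$. Let $\mathcal F_R$ consist of $\Sigma\cup\{1\}$ and the functions
$$
*_{i,\omega}(q^{-1}1_{A_1},\dots,q^{-1}1_{A_k})\qquad(i\in[k],\ \ \omega\in\Omega\cup\{1\},\ \ A_1,\dots,A_k\subseteq R).
$$

If $f$ is $Z$-bounded, then $f^R=f1_R/(qw)$ has mean $f$ and satisfies $0\le f^R\le q^{-1}1_R$. The entries of an edge are distinct, so for $Z$-bounded $f_1,\dots,f_k$,
$$
*_{i,\omega}(f_1,\dots,f_k)=\mathbb E_R\,{*_{i,\omega}}(f_1^R,\dots,f_k^R).
$$
By multilinearity, the convolution on the right lies in the convex hull of $\mathcal F_R$. Hence
$$
\|\xi h\|_Z\le\mathbb E_R\max_{\phi\in\mathcal F_R}|\langle\xi h,\phi\rangle| . \tag{5}
$$

Since $qn\ge1$, we have
$$
2|\mathcal F_R|\le4(k+1)\exp(qn)\,2^{k|R|}\le\exp(2kqn+k|R|).
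$$
Every $\phi\in\mathcal F_R$ satisfies $\phi^2\le\Psi$, where
$$
\Psi=1+\sum_{i=1}^k\big({*_{i,1}}(q^{-1}1_R,\dots,q^{-1}1_R)\big)^2 .
$$
So (3) and (5) give
$$
\gamma(Z)\le\mathbb E_R\bigg[\big(4kqn+2k|R|\big)^{1/2}\Big(\frac1{n^2}\sum_xw(x)^2\Psi(x)\Big)^{1/2}\bigg]. \tag{6}
$$

Now let $Z$ be random. Then $\mathbb Ew(x)\le3$ and $\mathbb Ew(x)^2\le3/p$. Thus $R$ is a binomial random set of density at most $3q$. The value $\Psi(x)$ is determined by $R\setminus\{x\}$, so it is independent of $w(x)$. If $s_i=t_i$, then $(s\cup t)\setminus\{s_i\}$ has $2k-1-|s\cap t|$ points. Expanding the squares and using (H), we get
$$
\sum_x\mathbb E\Psi(x)\le n+\frac{n^2}{e(S)^2}\sum_{i=1}^k\ \sum_{s,t:\ s_i=t_i}\frac{(3q)^{2k-1-|s\cap t|}}{q^{2k-2}}\le(1+k9^{k-1}K)\,n .
$$
Averaging (6) over $Z$ and applying Cauchy–Schwarz yields
$$
(\mathbb E\gamma(Z))^2\le10kqn\cdot\frac3{pn}\,(1+k9^{k-1}K)\le\frac{4k^29^kK}{C}=\eta^2 .\qquad∎
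$$

### 3.2 Removing the maximum

The next lemma is a standard form of the contraction principle (see [10]). We prove it one coordinate at a time, as in [9].

**Lemma 3.** *If $\Phi\subseteq\mathbb R^n$ is compact and nonempty, and $h\ge0$, then*
$$
\mathbb E_\xi\max_{\phi_0,\dots,\phi_r\in\Phi}\big\langle\xi h,\max_a\phi_a\big\rangle\le(r+1)\,\mathbb E_\xi\max_{\phi\in\Phi}\langle\xi h,\phi\rangle .
$$

*Proof.* Replacing $\Phi$ by $\{h\phi:\phi\in\Phi\}$, we may assume $h=1$. Let $T=\Phi^{r+1}$, and let $\xi_0,\dots,\xi_r$ be independent copies of $\xi$. We claim that for every $x\in[n]$ and every continuous $u:T\to\mathbb R$,
$$
\mathbb E\max_{\phi\in T}\Big[u(\phi)+\xi(x)\max_a\phi_a(x)\Big]\le\mathbb E\max_{\phi\in T}\Big[u(\phi)+\sum_a\xi_a(x)\phi_a(x)\Big]. \tag{7}
$$
Let $\phi^+$ and $\phi^-$ attain the maximum on the left when $\xi(x)=1$ and $\xi(x)=-1$, respectively. Choose $j$ with $\phi_j^+(x)=\max_a\phi_a^+(x)$. The left side is at most
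$$
\tfrac12\big[u(\phi^+)+\phi^+_j(x)\big]+\tfrac12\big[u(\phi^-)-\phi^-_j(x)\big].
$$
We obtain exactly this value on the right by choosing $\phi^+$ when $\xi_j(x)=1$ and $\phi^-$ otherwise, since the other signs average to zero. This proves (7).

Apply (7) for $x=1,\dots,n$ in turn, conditioning each time on the signs at the other points. This bounds the left side of the lemma by $\mathbb E\max_{\phi\in T}\sum_a\langle\xi_a,\phi_a\rangle$, which equals the right side. ∎

### 3.3 Dense models in expectation

Define
$$
\operatorname{err}(X)=\sup_{f}\ \min_{D}\ \sum_{a=0}^r\|f_a-1_{D_a}\|_X ,
$$
where $f_0,\dots,f_r\ge0$ have sum $\mu_X$, and $D_0,\dots,D_r$ partition $[n]$.

**Lemma 4.** *For $X=[n]_p$ we have $\mathbb E\operatorname{err}(X)\le2(r+1)\eta$.*

*Proof.* **Duality.** Fix $X$ and $f_0,\dots,f_r$. Let $g=(g_0,\dots,g_r)$ range over tuples of nonnegative functions with sum $1$. For fixed $\phi_0,\dots,\phi_r$, the largest value of $\sum_a\langle g_a,\phi_a\rangle$ is $\langle1,\max_a\phi_a\rangle$. Also $\sum_a\langle f_a,\phi_a\rangle\le\langle\mu_X,\max_a\phi_a\rangle$. By the minimax theorem,
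$$
\min_g\sum_a\|f_a-g_a\|_X=\max_{\phi_0,\dots,\phi_r\in\Phi_X}\min_g\sum_a\langle f_a-g_a,\phi_a\rangle\le M(X),
$$
where
$$
M(X)=\max_{\phi_0,\dots,\phi_r\in\Phi_X}\big\langle\mu_X-1,\max_a\phi_a\big\rangle .
$$

**Rounding.** Take a minimising $g$. Form a partition $D$ by putting each $x$ independently into $D_a$ with probability $g_a(x)$, and let $D'$ be an independent copy of $D$. The function $1_{D'_a}-1_{D_a}$ has independent symmetric coordinates in $[-1,1]$. By Jensen's inequality,
$$
\mathbb E\|g_a-1_{D_a}\|_X\le\mathbb E\|1_{D'_a}-1_{D_a}\|_X=\mathbb E\|\xi(1_{D'_a}-1_{D_a})\|_X\le\gamma(X).
$$
So some partition has $\sum_a\|g_a-1_{D_a}\|_X\le(r+1)\gamma(X)$. Therefore
$$
\operatorname{err}(X)\le M(X)+(r+1)\gamma(X). \tag{8}
$$

**Symmetrisation.** Now let $X,X'$ be independent copies of $[n]_p$, and put $Z=X\cup X'$. Since $\mathbb E\mu_{X'}=1$, Jensen's inequality and (1) give
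$$
\mathbb EM(X)\le\mathbb E\max_{\phi_0,\dots,\phi_r\in\Phi_Z}\big\langle\mu_X-\mu_{X'},\max_a\phi_a\big\rangle .
$$
Condition on $Z$ and $X\cap X'$. This fixes $\Phi_Z$ and $h=\mu_{X\triangle X'}\le w_Z$. Each point of $X\triangle X'$ still belongs to $X$ or to $X'$ with equal probability, independently of the others. So $\mu_X-\mu_{X'}$ is distributed as $\xi h$, and Lemma 3 gives
$$
\mathbb EM(X)\le(r+1)\,\mathbb E\gamma(Z).
$$
Take expectations in (8) and apply Lemma 2 to both $Z$ and $X$. ∎

### 3.4 Exponentially small failure probability

Put $\delta=\varepsilon/(4k)$. The choice of $C_0$ gives $\delta\ge4(r+1)\eta$. Call a set $W$ *good* if $\operatorname{err}(W)\le\delta$. By Lemma 4 and Markov's inequality, $X=[n]_p$ is good with probability at least $1/2$.

Let $d_i=*_{i,1}(1,\dots,1)$ be the normalised degree in position $i$. Then $\langle1,d_i\rangle=1$, and (H) gives
$$
\langle d_i,d_i\rangle=\frac n{e(S)^2}\,\big|\{(s,t)\in S^2:s_i=t_i\}\big|\le K. \tag{9}
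$$
The average $b=(1+d_1+\dots+d_k)/(k+1)$ therefore satisfies $\langle1,b\rangle=1$ and $\langle b,b\rangle\le K$. It belongs to $\Phi_W$ for every $W$. Call a set $Y$ *large* if $\langle\mu_Y,b\rangle\ge1-\delta$. By (4), with $U_x=\mu_X(x)b(x)/n$,
$$
\mathbb P(X\text{ is not large})\le\exp\big(-\delta^2pn/(2K)\big)\le\exp(-2qn).
$$

Let $\mathcal D$ be the family of subsets of good sets. Let $\mathcal B$ be the family of sets that contain no large member of $\mathcal D$. Both families are closed under taking subsets, and no member of $\mathcal B\cap\mathcal D$ is large. By Harris's inequality,
$$
\mathbb P(X\in\mathcal B)\le2\exp(-2qn)\le\exp(-qn).
$$
So, with the required probability, $X$ has a large subset $\tilde X$ contained in some good set $W$. We show that any such $\tilde X$ works.

Let $f_1,\dots,f_r\ge0$ have sum $\mu_{\tilde X}$, and put $f_0=\mu_{W\setminus\tilde X}$. Since $W$ is good, there is a partition $D_0,\dots,D_r$ of $[n]$ with
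$$
\sum_{a=0}^r\|f_a-1_{D_a}\|_W\le\delta .
$$
In particular $\|\mu_W-1\|_W\le\delta$. It remains to see that $D_0$ is negligible. Since $\tilde X$ is large,
$$
\langle1_{D_0},b\rangle=1-\sum_{a=1}^r\langle1_{D_a},b\rangle\le1-\langle\mu_{\tilde X},b\rangle+\delta\le2\delta .
$$
Hence $\langle1_{D_0},1\rangle$ and all the $\langle1_{D_0},d_i\rangle$ are at most $2(k+1)\delta$.

Every $W$-test is nonnegative. It is bounded above either by $1$ or by a convolution $*_{i,1}(u_1,\dots,u_k)$ with each $u_j\in\{1,\mu_W\}$. By (2),
$$
\langle1_{D_0},*_{i,1}(u_1,\dots,u_k)\rangle\le\langle1_{D_0},d_i\rangle+(k-1)\|\mu_W-1\|_W\le(3k+1)\delta .
$$
Thus $\|1_{D_0}\|_W\le(3k+1)\delta$. Merge $D_0$ into $D_1$. By (1), the resulting partition satisfies
$$
\sum_{a=1}^r\|f_a-1_{D_a}\|_{\tilde X}\le\sum_{a=1}^r\|f_a-1_{D_a}\|_W\le(3k+2)\delta\le\varepsilon .
$$
This proves Theorem 1. ∎

## 4. The other forms of the theorem

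This section is not needed for Theorem A. The following routine deduction adapts the one in [1, Section 2].

**Corollary 5.** *Given $k,r\ge2$, $K\ge1$ and $0<\varepsilon\le1$, there are $\delta,C>0$ such that the following holds. Put $q=p/C$, and assume $qn\ge1$, $|\Sigma|,|\Omega|\le\exp(qn)$ and (H). Then with probability at least $1-\exp(-qn)$, the set $X=[n]_p$ has size at least $(1-\delta)pn$ and has the following property.*

*Let $Y_1,\dots,Y_r$ partition a set $X^*\subseteq X$ with $|X^*|\ge(1-\delta)pn$. Then some partition $D_1,\dots,D_r$ of $[n]$ satisfies (DM1), and each sparse count in (DM2) is at least the corresponding dense count minus $\varepsilon$. If $X^*$ spans at most $(1+\varepsilon/3)p^ke(S)$ edges, then this partition is an $\varepsilon$-good dense model.*

*Proof.* Choose $\delta$ so that $\beta:=k\delta+k\sqrt{3\delta K}\le\varepsilon/3$. Let $C$ be twice the constant $C_0$ for $r+1$ colours and error $\delta$. The hypotheses remain true when $q$ is doubled, so Theorem 1 supplies $\tilde X$ except with probability $\exp(-2qn)$. By Chernoff's bound, $|X|\le(1+\delta)pn$ except with probability $\exp(-\delta^2pn/3)\le\exp(-2qn)$. Both events hold with probability at least $1-\exp(-qn)$. In that case $|\tilde X|\ge(1-\delta)pn$, and each of $X\setminus\tilde X$ and $X\setminus X^*$ has at most $2\delta pn$ points.

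Let $D_0,\dots,D_r$ be given by Theorem 1 for the partition of $\tilde X$ into $\tilde X\setminus X^*,\ Y_1\cap\tilde X,\dots,Y_r\cap\tilde X$. Then $|D_0|\le3\delta n$. By (9) and Cauchy–Schwarz, $D_0$ meets at most $k\sqrt{3\delta K}\,e(S)$ edges. Since $\|\mu_{X^*\cap\tilde X}-1_{[n]\setminus D_0}\|_{\tilde X}\le\delta$, inequality (2) shows that $X^*\cap\tilde X$ spans at least $(1-\beta)p^ke(S)$ edges.

Merge $D_0$ into $D_1$. For the sets $Y_a\cap\tilde X$, condition (DM1) now holds with error $4\delta$, and (DM2) holds with error $\beta$. Restoring the points of $X^*\setminus\tilde X$ raises the first error to at most $6\delta\le\varepsilon$, and can only increase the sparse counts. Under the additional hypothesis on $X^*$, each increases by at most $\varepsilon/3+\beta$. The error in (DM2) is then at most $\varepsilon/3+2\beta\le\varepsilon$. ∎

Taking $X^*=X$ gives Theorems 2.4 and 2.6 of [1]. To obtain Nenadov's theorem [11, Theorem 1.1], order each edge arbitrarily, take $r=2$ and $\Omega=\{1\}$, and let $\Sigma$ consist of indicator functions. He assumes (H) at some density $q_0\ge1/n$, with $p$ at least a large constant times $q_0$. This suffices because (H) remains true when $q$ increases.

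**Several hypergraphs at once.** Suppose that $m$ hypergraphs, of uniformities between $2$ and $k$ and each with its own subcounts, satisfy the hypotheses of Theorem 1. Use all their tests together. The new seminorm is at most the sum of the $m$ old ones, so Lemma 2 holds with $m\eta$ in place of $\eta$. In Section 3.4, take $\delta=\varepsilon/(4mk)$ and let $b$ be the average of $1$ and all the degree functions. The same proof gives one model for all $m$ hypergraphs whenever $C\ge m^4C_0$. This is [1, Theorem 12.2], without its additional assumptions that $p\ge n^{-1+\rho}$ and that each hypergraph has many edges.

**The power of $\varepsilon$ is optimal.** Let $S$ consist of all $k$-tuples with distinct entries, let $p=1/2$, and let $\Sigma=\Omega=\{1\}$. The hypotheses of Theorem A hold with $c=1$ for any fixed $C$ and large $n$. Its conclusion requires $|X|\ge(1-\varepsilon)n/2$. For fixed $\varepsilon<1$, Stirling's formula shows that this fails with probability at least $\exp(-(\varepsilon^2+o(1))n)$. The stated failure probability therefore forces $C\ge1/(2\varepsilon^2)$.
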